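\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Lower bounds for the height of cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_n$ be the height of the cyclotomic polynomial $\Phi_n$, where $n$ is a product of $k$ distinct odd primes. The lower bound of Konyagin, Maier and Wirsing for $\log A_n$ is of size $2^{k/2}$, which is what square-root cancellation predicts. We prove that such cancellation never occurs when $k/\log\log n\to\infty$. For all such $n$ the base $\sqrt2$ can be replaced by a larger constant. It can be replaced by $\sqrt[3]{3}$ if $\log n=o(k^2)$, and by the optimal value $2$ if $\log n\sim k\log k$.

As a consequence we characterize the extremal integers in the Bateman--Vaughan theorem. We also find the second term of the maximal order of $\log\log A_n$, and the analogous term for the heights of arbitrary divisors of $x^n-1$.
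\end{abstract}

\maketitle

\section{Introduction}

Write the $n$-th cyclotomic polynomial and its inverse as
$$\Phi_n(z)=\prod_{d\mid n}(z^d-1)^{\mu(n/d)}=\sum_{j\ge0}a_n(j)z^j,\qquad \frac1{\Phi_n(z)}=\sum_{j\ge0}c_n(j)z^j,$$
and put
$$A_n=\max_j|a_n(j)|,\qquad C_n=\max_j|c_n(j)|,\qquad H_n=\min\{A_n,C_n\}.$$
Let $B_n$ be the largest height of a divisor of $z^n-1$ in $\mathbb Z[z]$. The numbers $A_n$ and $C_n$ depend only on the set of odd primes dividing $n$ (see \cite{Moree,Sanna}). Unless stated otherwise, $n=p_1\cdots p_k$ with odd primes $p_1<\dots<p_k$ and $k\ge1$.

Upper bounds are well understood. P. T. Bateman, C. Pomerance and R. C. Vaughan \cite{BPV} proved that $A_n\le M_k=\prod_{i\le k-2}p_i^{2^{k-i-1}-1}$. B. Bzd\c{e}ga \cite{Bz1} obtained the same bound for $C_n$, and improved both by a factor $(c+o(1))^{2^k}$ with $c<1$. He later showed \cite{Bz2} that the exponents in $M_k$ are optimal. We only need the consequence
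\begin{equation}\label{upper}
\max\{A_n,C_n\}\le n^{2^{\omega(n)}-1}\qquad\text{for all } n\ge1,
\end{equation}
where $\omega(n)$ is the number of distinct prime factors of $n$.

Lower bounds of comparable size are known for specially chosen primes. P. Erd\H{o}s \cite{Erd} used primes which are very close to each other. Vaughan \cite{Vau} used the primes congruent to $\pm2$ modulo $5$. Together with the upper bound of Bateman \cite{Bat}, his result gives
\begin{equation}\label{BV}
\limsup_{n\to\infty}\frac{\log\log A_n}{\log n/\log\log n}=\log2 .
\end{equation}
Pomerance and N. C. Ryan \cite{PR} proved the analogue of (\ref{BV}) for $B_n$, with the constant $\log3$.

Much less is known when the primes are arbitrary. S. Konyagin, H. Maier and E. Wirsing \cite{KMW}, extending a result of Maier \cite{Mai}, proved the following. If $C>2/\log2$, $\eta>0$, $n$ is large and $k\ge C\log\log n$, then
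\begin{equation}\label{KMW}
\log A_n>(\log n)^{C\log\sqrt2-\eta}.
\end{equation}
For $k=C\log\log n$ the right hand side is essentially $2^{k/2}$. This is a natural barrier. The function $\log|\Phi_n|$ is a sum of $2^k$ oscillating terms, and its root mean square on the unit circle is $2^{k/2+o(k)}$.

We show that this barrier can be passed for every choice of primes with $k/\log\log n$ large. The constant $\kappa$ below is defined in (\ref{const}).

\begin{theorem}\label{main}
There is a constant $\kappa=1.4144\ldots>\sqrt2$ such that
$$\log(nH_n)\ge\frac{(\kappa+o(1))^k}{(\log n)^{5/2}}$$
as $k\to\infty$, uniformly in $p_1,\ldots,p_k$. In particular, $\log A_n\ge(\kappa+o(1))^k$ if $k/\log\log n\to\infty$.
\end{theorem}

So for large $C$ the exponent in (\ref{KMW}) can be increased. For smaller primes the gain is larger.

\begin{theorem}\label{cubic}
There is an absolute constant $c$ such that $\log(nH_n)\ge3^{k/3}e^{-c\sqrt{\log n}}$. In particular, $\log A_n\ge(\sqrt[3]3+o(1))^k$ if $\log n=o(k^2)$.
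\end{theorem}

When $k$ is close to its largest possible value, the lower bound meets (\ref{upper}). This applies, for instance, to the product of the first $k$ odd primes.

\begin{theorem}\label{extremal}
If $k\to\infty$ and $\log n\le(1+o(1))k\log k$, then both $\log A_n$ and $\log C_n$ equal $(2+o(1))^k$. Consequently, along any sequence of positive integers $n\to\infty$,
$$\log\log A_n\sim\log2\cdot\frac{\log n}{\log\log n}\quad\iff\quad\omega(n)\sim\frac{\log n}{\log\log n}.$$
\end{theorem}

\begin{theorem}\label{second}
Let $X=\log x$. As $x\to\infty$,
$$\log\log\max_{n\le x}A_n=\log2\left(\frac{X}{\log X}+\frac{X}{\log^2X}\right)+O\left(\frac{X}{\log^3X}\right),$$
where $n$ runs over all positive integers. The same formula holds for $C_n$, and it holds for $B_n$ with $\log3$ in place of $\log2$.
\end{theorem}

Vaughan's integers omit half of the primes. They give the coefficient $1-\log2$ instead of $1$ at $X/\log^2X$.

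The connection between $\log|\Phi_n|$ and the products $\prod_{p\mid n}(1-\chi(p))$, for Dirichlet characters $\chi$, is known. It lies behind Vaughan's construction, and a general formula was given by Bzd\c{e}ga, A. Herrera-Poyatos and P. Moree \cite{BHM}. For arbitrary primes such a product is usually small, and one prime can make it vanish. Our starting point is that all its factors of modulus less than $1$ may be deleted, at a cost linear in $k$ (Lemma \ref{tool}). The task is then to find, for given primes, a favourable character of small conductor. We do this in three different ways.

\section{Preliminaries}

All implied constants are absolute unless a subscript indicates otherwise. We regard the constant function $1$ as an even primitive character modulo $1$. The lower bounds for $A_n$ and $C_n$ all come from the next lemma.

\begin{lemma}\label{tool}
Let $\chi$ be an even primitive Dirichlet character modulo $q$ and let $-1\le\tau\le1$. Then
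$$\prod_{p\mid n}\max\{1,|1-\chi(p)p^{-i\tau}|\}\ll k\sqrt q\,(\log n)^2\log(nH_n).$$
\end{lemma}

It has the following counterpart for $B_n$.

\begin{lemma}\label{toolB}
For $-1\le\tau\le1$ we have
$$\prod_{p\mid n}(1+|1-p^{-i\tau}|)\ll(\log n)^2\log(nB_n).$$
\end{lemma}

To estimate the product in Lemma \ref{tool} we consider the continuous even function
$$F(t)=\log\max\{1,|1-e^{it}|\}.$$
Its Fourier coefficients are $f_j=\frac1\pi\int_{\pi/3}^{\pi}\log(2\sin\frac t2)\cos jt\,dt$. The mean value is the constant of C. J. Smyth \cite{Smy},
$$f_0=\frac1\pi\sum_{j\ge1}\frac{\sin(j\pi/3)}{j^2}=0.3230659\ldots,$$
and integration by parts gives
$$f_1=\frac{\sqrt3}{4\pi}-\frac13=-0.1955011\ldots,\qquad f_2=\frac{5\sqrt3}{16\pi}-\frac16=0.0056236\ldots.$$
Put $\gamma=1/90$ and
\begin{equation}\label{const}
\begin{split}
\lambda&=f_0-2f_1\sqrt{2\gamma(1-\gamma)}+\gamma f_2=0.381090\ldots,\\
\nu&=\gamma\log\frac2\gamma+(1-\gamma)\log\frac1{1-\gamma}=0.068748\ldots,\\
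\log\kappa&=\lambda-\nu/2=0.346716\ldots.
\end{split}
\end{equation}
Since $\log\sqrt2=0.346573\ldots$, we have $\kappa>\sqrt2$.

The characters needed for Theorems \ref{main} and \ref{cubic} are supplied by two further lemmas.

\begin{lemma}\label{biased}
Let $0<\eta<\lambda$ and $k\ge k_0(\eta)$. There is an even primitive character $\chi$ of conductor at most $e^{(\nu+\eta)k}\log n$ such that
$$\prod_{p\mid n}\max\{1,|1-\chi(p)|\}\ge e^{(\lambda-\eta)k}.$$
\end{lemma}

\begin{lemma}\label{order3}
There is an even primitive character $\chi$ of conductor $e^{O(\sqrt{\log n})}$ such that $\chi(p)=e^{\pm2\pi i/3}$ for at least $\frac23k-O(\sqrt{\log n})$ primes $p\mid n$.
\end{lemma}

We close this section with two auxiliary facts. The first one is what allows us to delete primes.

\begin{lemma}\label{delete}
There is a sign $\varepsilon=\pm1$ such that for all $m\mid n$ and $|w|<1$
$$\varepsilon\log|\Phi_m(w)|\le(k+1)\log\frac{nH_n}{1-|w|}.$$
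\end{lemma}

\begin{proof}
Take $\varepsilon=1$ if $H_n=A_n$, and $\varepsilon=-1$ otherwise. Then $|\Phi_n(z)|^{\varepsilon}\le H_n/(1-|z|)$ for $|z|<1$. Let $g=n/m$ and assume, as we may, that $w\ne0$.

The map $\zeta\mapsto\zeta^g$ takes the primitive $n$-th roots of unity onto the primitive $m$-th roots of unity, and each fibre has $\varphi(g)$ elements. Moreover $\prod_{z^g=w}|z-\zeta|=|w-\zeta^g|$. Hence
$$\varphi(g)\log|\Phi_m(w)|=\sum_{z^g=w}\log|\Phi_n(z)|.$$
Each $z$ in this sum satisfies $1-|z|\ge(1-|w|)/g$, so
$$\varepsilon\log|\Phi_m(w)|\le\frac g{\varphi(g)}\log\frac{gH_n}{1-|w|}.$$
Finally, $g/\varphi(g)\le\prod_{j=1}^k(1+1/j)=k+1$.
\end{proof}

For square free $m$, real $\theta$ and $\operatorname{Re}s>0$ let
$$I_m(\theta,s)=\int_0^\infty\log|\Phi_m(e^{-t+2\pi i\theta})|\,t^{s-1}dt.$$

\begin{lemma}\label{mellin}
Let $\chi$ be an even primitive character modulo $q$. Then
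\begin{equation}\label{twisted}
\left|\sum_{a=1}^q\overline{\chi}(a)I_m(a/q,s)\right|=\sqrt q\,|\Gamma(s)L(1+s,\chi)|\prod_{p\mid m}|1-\chi(p)p^{-s}|.
\end{equation}
If $(m,q)=1$ and $\sigma>0$, then also
\begin{equation}\label{untwisted}
\left|\sum_{a=1}^qI_m(a/q,\sigma)\right|\le\Gamma(\sigma)\zeta(1+\sigma).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{series}
\log|\Phi_m(e^{-t+2\pi i\theta})|=-\mu(m)\sum_{d\mid m}\mu(d)\sum_{j\ge1}\frac{e^{-djt}\cos(2\pi dj\theta)}{j}.
\end{equation}
By absolute convergence we may integrate term by term, which gives
$$I_m(\theta,s)=-\mu(m)\Gamma(s)\sum_{d\mid m}\frac{\mu(d)}{d^s}\sum_{j\ge1}\frac{\cos(2\pi dj\theta)}{j^{1+s}}.$$
As $\chi$ is even and primitive, $\sum_a\overline\chi(a)\cos(2\pi dja/q)=\chi(dj)\,\mathfrak g$, where $\mathfrak g$ is a Gauss sum of modulus $\sqrt q$. This proves (\ref{twisted}).

If $(m,q)=1$, then $\sum_a\cos(2\pi dja/q)$ equals $q$ for $q\mid j$ and vanishes otherwise. So the left hand side of (\ref{untwisted}) is $q^{-\sigma}\Gamma(\sigma)\zeta(1+\sigma)\prod_{p\mid m}(1-p^{-\sigma})$.
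\end{proof}

\section{Proof of Lemmas \ref{tool}, \ref{toolB}, \ref{biased} and \ref{order3}}

In the first two proofs we put $\sigma=1/\log n$ and $s=\sigma+i\tau$, and we write $u^+=\max\{u,0\}$. Since $0<\sigma<1$, $|\tau|\le1$ and $|L(1+s,\chi)|\ge1/\zeta(1+\sigma)$, we have
\begin{equation}\label{gammaL}
|\Gamma(s)L(1+s,\chi)|\gg\frac1{\log n}.
\end{equation}
We also have
\begin{equation}\label{logint}
\int_0^\infty\log\frac1{1-e^{-t}}\;t^{\sigma-1}dt=\Gamma(\sigma)\zeta(1+\sigma)\ll(\log n)^2.
\end{equation}
By (\ref{series}), uniformly in $m$ and $\theta$,
\begin{equation}\label{tail}
\log|\Phi_m(e^{-t+2\pi i\theta})|=O(e^{-t})\qquad\text{for } t\ge1.
\end{equation}
The identity $|1-rz|^2=(1-r)^2+r|1-z|^2$, valid for $|z|=1$ and real $r$, implies
\begin{equation}\label{shift}
|1-\chi(p)p^{-s}|\ge p^{-\sigma/2}|1-\chi(p)p^{-i\tau}|,\qquad\text{where }\ \prod_{p\mid n}p^{-\sigma/2}=e^{-1/2}.
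\end{equation}

\begin{proof}[Proof of Lemma \ref{tool}]
Let $m$ be the product of the primes $p\mid n$ with $|1-\chi(p)p^{-i\tau}|>1$. Then $(m,q)=1$, and the product to be estimated is
$$\Pi=\prod_{p\mid m}|1-\chi(p)p^{-i\tau}|.$$
With $\varepsilon$ from Lemma \ref{delete}, put $u_a(t)=\varepsilon\log|\Phi_m(e^{-t+2\pi ia/q})|$. From (\ref{twisted}), (\ref{gammaL}) and (\ref{shift}) we get
\begin{equation}\label{lowerint}
\sum_{a=1}^q\int_0^\infty|u_a(t)|\,t^{\sigma-1}dt\gg\frac{\sqrt q\,\Pi}{\log n}.
\end{equation}

To bound this sum from above we write $|u_a|=2u_a^+-u_a$. We apply Lemma \ref{delete} for $t\le1$ and (\ref{tail}) for $t\ge1$. By (\ref{logint}) this gives
$$\int_0^\infty u_a^+(t)\,t^{\sigma-1}dt\ll k\left(\frac{\log(nH_n)}\sigma+(\log n)^2\right)\ll k\log n\,\log(nH_n).$$
By (\ref{untwisted}) and (\ref{logint}), the terms $-u_a$ together contribute $O((\log n)^2)$. Thus the left hand side of (\ref{lowerint}) is $O(qk\log n\,\log(nH_n))$, and the lemma follows.
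\end{proof}

\begin{proof}[Proof of Lemma \ref{toolB}]
For $m\mid n$ let $v_m(t)=\log|\Phi_m(e^{-t})|$. For a fixed $t$, the product of those $\Phi_m$ with $v_m(t)>0$ divides $z^n-1$. Hence $\sum_mv_m^+(t)\le\log(B_n/(1-e^{-t}))$. Since $\sum_mv_m(t)=\log(1-e^{-nt})\ge\log(1-e^{-t})$, we obtain
$$\sum_{m\mid n}|v_m(t)|\le3\log\frac{B_n}{1-e^{-t}}.$$
We use this for $t\le n$, and (\ref{tail}) for $t\ge n$. Because $\int_0^nt^{\sigma-1}dt=e\log n$, it follows from (\ref{logint}) that
$$\sum_{m\mid n}|I_m(0,s)|\ll\log n\,\log(nB_n).$$
By (\ref{twisted}) with $q=1$, the left hand side equals $|\Gamma(s)\zeta(1+s)|\prod_{p\mid n}(1+|1-p^{-s}|)$. It remains to apply (\ref{gammaL}) and (\ref{shift}).
\end{proof}

The test function in the next proof is of the type used in the linear programming bound for codes \cite{MRRW}, and in A. Tiet\"av\"ainen's bound for the covering radius \cite{Tie}. The way of discarding moduli with short multiplicative relations is familiar from work on Artin's conjecture, for example \cite{GM}.

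\begin{proof}[Proof of Lemma \ref{biased}]
We first construct a trigonometric polynomial $G$ with positive mean, which is positive only where $\sum_iF(t_i)$ is large.

For $a\in\{-1,0,1\}^k$ let $|a|$ be the number of its nonzero coordinates. There are $N_j=2^j\binom kj$ vectors with $|a|=j$. Put $h=\lfloor\gamma k\rfloor$, $l=\lfloor\sqrt k\rfloor$ and $N=N_{h+l}$. For large $k$ we have $N_j\le N$ when $j\le h+l$, and Stirling's formula gives $N=e^{(\nu+o(1))k}$. For $t\in(\mathbb R/2\pi\mathbb Z)^k$ let
$$P(t)=\sum_{h<|a|\le h+l}w_ae^{i\langle a,t\rangle},\qquad w_a=(-1)^{|a|}N_{|a|}^{-1/2}.$$
This function is real. Denoting the mean over the torus by $\mathbb E$, we have
$$\mathbb E\,P^2=l,\qquad\sum_a|w_a|\le l\sqrt N.$$

The mean $\mathbb E\,P(t)^2F(t_i)$ is the sum of $w_aw_bf_{a_i-b_i}$ over the ordered pairs $(a,b)$ which agree outside the $i$-th coordinate. We sum over $i$ and distinguish three kinds of pairs.
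\begin{itemize}
\item The pairs with $a=b$ contribute $klf_0$.
\item The pairs with $a_i=-b_i\ne0$ and $|a|=j$ contribute $jf_2$.
\item There are $4(k-j)N_j$ pairs with $\{|a|,|b|\}=\{j,j+1\}$. Since $N_{j+1}/N_j=2(k-j)/(j+1)$, they contribute $-2f_1\sqrt{2(j+1)(k-j)}$.
\end{itemize}
Here $j=(\gamma+o(1))k$. It takes $l$ values in the second case and $l-1$ values in the third. Therefore
\begin{equation}\label{mean}
\mathbb E\,P(t)^2\sum_{i=1}^kF(t_i)=(\lambda+o(1))kl.
\end{equation}

Choose a real trigonometric polynomial $F^*$, depending only on $\eta$, with $|F-F^*|\le\eta/4$. Let $J$ be its degree, and define
$$G(t)=P(t)^2\left(\sum_{i=1}^kF^*(t_i)-\Big(\lambda-\frac{3\eta}4\Big)k\right)=\sum_{b\in\mathbb Z^k}G_be^{i\langle b,t\rangle}.$$
Only vectors $b$ with $\max_i|b_i|\le J+2$ occur. By (\ref{mean}), for large $k$,
\begin{equation}\label{G}
G_0\ge\frac{\eta kl}4,\qquad\sum_b|G_b|\ll_\eta kl^2N.
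\end{equation}
Also, $G(t)>0$ implies $\sum_iF(t_i)\ge(\lambda-\eta)k$.

Now we average $G$ over characters. Put $Q=kN\log n$, and let $\mathcal Q$ be the set of primes in $(Q,2Q]$ which do not divide $n$. At most $\log n/\log Q$ primes are excluded, so $\#\mathcal Q\gg Q/\log Q$. For a character $\chi$ modulo $q\in\mathcal Q$ let $t_\chi=(\arg\chi(p_1),\ldots,\arg\chi(p_k))$. By orthogonality,
\begin{equation}\label{orth}
\frac2{q-1}\sum_{\chi(-1)=1}G(t_\chi)=\sum_{b:\ p_1^{b_1}\cdots p_k^{b_k}\equiv\pm1\ (\mathrm{mod}\ q)}G_b.
\end{equation}

Fix $b\ne0$ with $G_b\neq0$, and write $p_1^{b_1}\cdots p_k^{b_k}=u/v$ in lowest terms. If $b$ occurs on the right of (\ref{orth}), then $q\mid u^2-v^2$. As $0<|u^2-v^2|\le n^{2J+4}$, this happens for at most $(2J+4)\log n/\log Q$ primes $q\in\mathcal Q$. These form a proportion $O_\eta(1/(kN))$ of $\mathcal Q$. So by (\ref{G}) the average of (\ref{orth}) over $\mathcal Q$ is at least
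$$\frac{\eta kl}4-O_\eta(l^2),$$
which is positive for large $k$.

Hence $G(t_\chi)>0$ for some even character $\chi$ modulo some $q\in\mathcal Q$, and this $\chi$ satisfies the required inequality. It is not principal, because $F(0)=0$. Since $q$ is prime, $\chi$ is primitive. Finally, $q\le2Q\le e^{(\nu+\eta)k}\log n$ for large $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{order3}]
Let $\varrho=e^{2\pi i/3}$, and let $(\cdot/\cdot)_3$ be the cubic residue symbol in $\mathbb Z[\varrho]$, extended multiplicatively in the denominator. If $\alpha\equiv1\pmod3$, then $\chi_\alpha(a)=(a/\alpha)_3$ is a Dirichlet character modulo $|\alpha|^2$. It is even, as $-1$ is a cube. For a rational prime $p\ne3$, the law of cubic reciprocity \cite[Chapter 9]{IR} gives
$$\chi_\alpha(p)=(\alpha/p)_3.$$
The right hand side defines a homomorphism from $(\mathbb Z[\varrho]/p)^*$ onto $\{1,\varrho,\varrho^2\}$. This unit group has at least $(p-1)^2$ elements. So $\chi_\alpha(p)\in\{\varrho,\varrho^2\}$ for at least $\frac23(p-1)^2$ of the $p^2$ residue classes of $\alpha$ modulo $p$.

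Put $Y=e^{\sqrt{\log n}}$ and $Z=\lceil kY\rceil$. Choose $\alpha=1+3(u+v\varrho)$ with integers $0\le u,v<Z$ uniformly at random. The square of pairs $(u,v)$ contains $\lfloor Z/p\rfloor^2$ disjoint complete residue systems modulo $p$. Hence, for $3<p\le Y$, the probability that $\chi_\alpha(p)\in\{\varrho,\varrho^2\}$ is at least
$$\frac23\Big(1-\frac1p\Big)^2\Big(1-\frac pZ\Big)^2\ge\frac23-\frac2p-\frac2k.$$

At most $\sqrt{\log n}$ prime factors of $n$ exceed $Y$. Moreover $\sum_{p\mid n}1/p\le\log(k+1)$ and $k\le\log n$. So the expected number of primes $p\mid n$ with $\chi_\alpha(p)\in\{\varrho,\varrho^2\}$ is at least $\frac23k-O(\sqrt{\log n})$. We fix an $\alpha$ for which this number is reached, and take the primitive character which induces $\chi_\alpha$. Its conductor is at most $|\alpha|^2\le36Z^2=e^{O(\sqrt{\log n})}$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{cubic}, \ref{extremal} and \ref{second}}

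\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{tool} with $\tau=0$ to the character from Lemma \ref{biased}. For $k\ge k_0(\eta)$ we obtain
$$\log(nH_n)\gg\frac{e^{(\lambda-\eta)k}}{k\,e^{(\nu+\eta)k/2}(\log n)^{5/2}}=\frac{\kappa^ke^{-3\eta k/2}}{k(\log n)^{5/2}}.$$
Since $\eta$ is arbitrarily small, this is the first assertion. If $k/\log\log n\to\infty$, then $\log n=e^{o(k)}$ and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
Take $\tau=0$ and the character from Lemma \ref{order3}. Since $|1-e^{\pm2\pi i/3}|=\sqrt3$, the product in Lemma \ref{tool} is at least $3^{k/3}e^{-O(\sqrt{\log n})}$. The factor $k\sqrt q(\log n)^2$ is $e^{O(\sqrt{\log n})}$. This gives both assertions.
\end{proof}

For the two remaining theorems we take $q=1$ and $\tau=\pi/\log y$, where $y\ge e^\pi$. Writing $\delta_p=\log p/\log y-1$, we have $|1-p^{-i\tau}|=2|\cos(\pi\delta_p/2)|$.

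The function $-\delta^{-2}\log\cos(\pi\delta/2)$ increases on $(0,1)$ and is less than $2$ at $\delta=2/3$. Treating the cases $|\delta_p|\le2/3$ and $|\delta_p|>2/3$ separately, we get
$$\max\{1,|1-p^{-i\tau}|\}\ge2e^{-2\min\{1,\delta_p^2\}},\qquad1+|1-p^{-i\tau}|\ge3e^{-3\min\{1,\delta_p^2\}}.$$
Let $\Delta=\sum_{p\mid n}\min\{1,\delta_p^2\}$. Lemmas \ref{tool} and \ref{toolB} now give
\begin{equation}\label{Delta}
\log(nH_n)\gg\frac{2^ke^{-2\Delta}}{(\log n)^3},\qquad\log(nB_n)\gg\frac{3^ke^{-3\Delta}}{(\log n)^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{extremal}]
Take $y=k$. We have $\delta_p\ge-1$ for all $p$, and $\delta_p\ge0$ for $p\ge k$. Therefore
$$\Delta\le\sum_{p\mid n}|\delta_p|\le\sum_{p\mid n}\delta_p+2\pi(k)=\frac{\log n}{\log k}-k+2\pi(k)\le o(k),$$
where $\pi(\cdot)$ is the prime counting function. Since $\log n=e^{o(k)}$, the first assertion follows from (\ref{Delta}) and (\ref{upper}).

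Now let $n\to\infty$ through arbitrary integers. If $\omega(n)\sim\log n/\log\log n$, then $\log n\sim\omega(n)\log\omega(n)$. So the first assertion applies to the product of the odd primes dividing $n$, and it gives $\log\log A_n\sim\omega(n)\log2$.

Conversely, suppose that $\log\log A_n\sim\log2\cdot\log n/\log\log n$. Then (\ref{upper}) forces $\omega(n)\ge(1+o(1))\log n/\log\log n$. The opposite inequality always holds, because $n\ge\omega(n)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Put $E=X/\log^3X$ and $\vartheta(y)=\sum_{p\le y}\log p$. By the prime number theorem,
$$\vartheta(y)=y+O(y/\log^4y),\qquad\pi(X)=\frac X{\log X}+\frac X{\log^2X}+O(E).$$

For the lower bounds let $y=X-E$, and let $n$ be the product of the odd primes up to $y$. Then $n\le x$ for large $x$, and $k=\pi(X)+O(E)$. Partial summation gives
$$\Delta\le\frac1{\log^2y}\sum_{p\le y}\log^2\frac yp=\frac2{\log^2y}\int_2^y\frac{\pi(t)}t\log\frac yt\,dt\ll E.$$
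All three lower bounds now follow from (\ref{Delta}).

For the upper bounds let $n\le x$ be arbitrary. Since $\vartheta(X+E)>X$ for large $x$, we have $\omega(n)\le\pi(X+E)=\pi(X)+O(E)$. By (\ref{upper}) this settles the case of $A_n$ and $C_n$.

For $B_n$ we start as in \cite{PR}. By (\ref{upper}), the sum of the absolute values of the coefficients of $\Phi_m$ is at most $m^{2^{\omega(m)}}$ for $m>1$. This sum is submultiplicative, so
$$B_n\le2n^{T(n)},\qquad T(n)=\sum_{m\mid n}2^{\omega(m)}=\prod_{p^a\parallel n}(2a+1).$$
Let $\xi=\log3/\log X$. The maximum of $(2a+1)p^{-a\xi}$ over integers $a\ge0$ is
\begin{itemize}
\item equal to $1$ if $p>X$, because then $p^\xi>3$;
\item equal to $3p^{-\xi}$ if $\sqrt X<p\le X$, because then $5/3<p^\xi\le3$;
\item $O(\log X)$ if $p\le\sqrt X$.
\end{itemize}
Multiplying over $p$ and using $n^\xi\le e^{\xi X}$, we conclude that
$$\log T(n)\le\pi(X)\log3+\xi(X-\vartheta(X))+O(\sqrt X\log\log X)=\pi(X)\log3+O(E).$$
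This gives the upper bound for $B_n$.
\end{proof}

\section{Concluding remarks}

Our results fall short of showing that $A_n\to\infty$ as $k\to\infty$ with no restriction on the primes. The bounds above concern $\log(nA_n)$, and they say nothing about $A_n$ when the primes are very large in terms of $k$. We also do not determine the best base in Theorems \ref{main} and \ref{cubic}, and we do not expect $\kappa$ or $\sqrt[3]3$ to be optimal. The condition $\log n=o(k^2)$ in Theorem \ref{cubic} comes only from the size of the conductor in Lemma \ref{order3}.

It appears hard to prove that the error term in Theorem \ref{second} is sharp. Let $n$ be the product of the odd primes up to $y$. Suppose that an even primitive quadratic character modulo $q$ takes the value $-1$ at all of them. Lemma \ref{tool} then gives
$$\log(nA_n)\gg\frac{2^{\pi(y)}}{y^3\sqrt q}.$$
So an estimate $\log\log A_n\le\pi(y)\log2-cy/\log^3y$ with $c>0$ would imply $\log q\gg y/\log^3y$ for every such character. Even under the Generalized Riemann Hypothesis, the known bound is only $\log q\gg\sqrt y$.

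\end{document}
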